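\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\img}{im}

\title{Barcode Forms of Type A Quiver Representations\\[4pt]
\large A Proof by Complete Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Persistent and zigzag homology rest on one fact of linear algebra: a sequence of linear maps, each pointing in either direction, has a barcode form, and this form classifies the sequence up to isomorphism. In this paper, we give a short, self-contained proof. A complete flag is carried from left to right, and a basis is carried back from right to left. The only work is a lemma about a single linear map, in which each basis vector is chosen independently of the others. Uniqueness is a dimension count. For $n$ spaces of dimension at most $d$, the proof gives the $O(nd^3)$ running time of Carlsson, Dwaraknath and Nelson, and it lowers their parallel time from $O(nd\log d+d^3\log n)$ to $O(d^3\log n)$.
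\end{abstract}

\section{Introduction}\label{sec:intro}

Applying homology with field coefficients to a sequence of spaces and maps produces a sequence of vector spaces and linear maps, that is, a representation of a quiver of type A. Gabriel \cite{Gabriel} classified these representations in 1972, and Carlsson and de Silva \cite{CdS} made his classification the foundation of zigzag persistence. Carlsson, Dwaraknath and Nelson \cite{CDN} later expressed it as a matrix factorization. They showed that bases can be computed in which every map is a pivot matrix, and that the resulting \emph{barcode form} characterizes the isomorphism class. For one map, this is Gaussian elimination. The difficulty in a longer sequence is that neighboring maps share a basis, so that simplifying one map may spoil the next. In this paper, we avoid the difficulty by postponing the choice of bases. We first place a complete flag in every space, in such a way that any basis adapted to a flag can be continued to the left. No basis vector, once chosen, has to be corrected.

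\subsection{Contributions and Related Work}

This paper provides the following, over any field and for any directions of the arrows.
\begin{enumerate}
\item A proof that barcode forms exist, consisting of a lemma on one linear map (Lemma~\ref{lem:edge}) and a short induction (Proposition~\ref{prop:exist}).
\item A direct proof that the barcode form is a complete invariant. Together with existence, this is the main theorem of \cite[Section 3.5]{CDN}, stated here as Theorem~\ref{thm:main}.
\item Sequential and parallel algorithms, read off from the proof, which match or improve the complexity bounds of \cite{CDN}.
\end{enumerate}

Many proofs of the classification are known. Some use general theory, such as reflection functors \cite{BGP} or decomposition into modules with local endomorphism rings \cite{BCB}. The shortest elementary proof we know is Ringel's \cite{Ringel}. It introduces the notion of a peak, uses the induction hypothesis on both sides of a vertex to split off a summand with a peak there, does this at two vertices to reduce to three spaces, and then treats three orientations using a basis compatible with two subspaces. Gan and Upegui Keagy \cite{GU} use an induction that ends with a basis compatible with two flags. Jacquard, Nanda and Tillmann \cite{JNT} use row and column operations, repairing the earlier matrices recursively. Recently, Chu, Kaji and Kang \cite{CKK} gave a descent argument on spanning families of interval submodules, based on an order on intervals and a cutting and gluing operation. The proof in \cite{CDN} uses triangular factorizations and commutation relations between triangular and echelon matrices, and refers to \cite{Gabriel,CdS} for uniqueness.

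Our argument is closest to \cite{CdS} and \cite{CDN}, and it takes an idea from each. Moving a chain of subspaces along the quiver by images and preimages is the right-filtration construction of \cite{CdS}. There, one splits the module into ``streamlined'' pieces and lifts decompositions of filtered spaces to those pieces. The plan of one sweep in each direction is that of \cite{CDN}, whose triangular matrices can be regarded as changes of basis preserving a flag. The simplification here comes from two choices. First, the flags are \emph{complete}. One vector from each step is then automatically a basis, so there are no complements to construct and no independence to check. Second, the induction hypothesis covers \emph{every} flag in the first space, so the inductive step involves only one edge. As a result, we need no auxiliary class of representations, no splitting of summands, no order on intervals, no commutation relations, and no theorem about two subspaces or two flags. We have not found the proof in this form elsewhere.

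For uniqueness we count the bars containing a given interval. This number is the generalized rank of Kim and M\'emoli \cite{KM}, who recover the barcode from it by the inclusion--exclusion formula used below. We compute it from sections alone; see \cite{HM} for a systematic use of sections and linear relations in persistence. Our parallel algorithm uses standard prefix computation \cite{LF,Blelloch}. Combining neighboring edges by pullbacks was proposed by Skraba and Vejdemo-Johansson \cite{SV}, and De Gregorio et al.\ \cite{DGSV} use flags of kernels in a parallel algorithm for the case where all arrows point the same way.

\subsection{Outline}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} proves existence, then the complexity bounds, and finally uniqueness. The classification does not depend on the complexity analysis in Sections~\ref{sec:time} and~\ref{sec:parallel}. Section~\ref{sec:examples} gives an example and extends existence to spaces of arbitrary dimension. The proofs use only elementary linear algebra.

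\section{Preliminaries}\label{sec:prelim}

\subsection{Algebra and Notation}

We fix a field $\FF$. Vector spaces are finite dimensional except in Section~\ref{sec:infinite}. For a linear map $A$, we write $A(U)$ and $A^{-1}(U)$ for the image and preimage of a subspace $U$. In coordinates, an ordered basis is identified with the matrix having its vectors as columns.

\paragraph{Pivot Matrices}
A \emph{pivot matrix} has entries $0$ and $1$, with at most one $1$ in each row and each column. Thus a map has a pivot matrix in given bases when it sends each basis vector of the source to zero or to a basis vector of the target, and no basis vector of the target is hit twice.

\paragraph{Flags}
A \emph{chain} is a set of subspaces totally ordered by inclusion. A \emph{flag} $\calF$ in $V$ always means a complete flag, that is, a chain
\[
0=F_0\subset F_1\subset\dots\subset F_m=V,\qquad \dim F_j=j.
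\]
Every chain extends to a flag. If we choose any vectors $v_j\in F_j\setminus F_{j-1}$, then $v_1,\dots,v_j$ is a basis of $F_j$ for each $j$. We call such a basis $v_1,\dots,v_m$ of $V$ \emph{adapted} to $\calF$.

\subsection{Type A Quiver Representations}\label{sec:typeA}

A representation $\calQ$ of a quiver of type A with $n$ vertices is a diagram
\[
V_1\overset{A_1}{\longleftrightarrow}V_2\overset{A_2}{\longleftrightarrow}\cdots\overset{A_{n-1}}{\longleftrightarrow}V_n,
\]
in which each $A_i$ is either a linear map $V_i\to V_{i+1}$ or a linear map $V_i\leftarrow V_{i+1}$. The quiver specifies the directions. An isomorphism between representations of the same quiver is a family of linear isomorphisms, one at each vertex, commuting with the maps. The \emph{interval representation} $I[a,b]$ has $\FF$ at the vertices $a,\dots,b$, identity maps between these, and zero spaces elsewhere.

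\begin{definition}
A \emph{barcode basis} of $\calQ$ is a family of bases $B_i$ of $V_i$ in which every $A_i$ has a pivot matrix. The family $\Lambda$ of these matrices is a \emph{barcode form} of $\calQ$.
\end{definition}

In \cite{CDN}, the $A_i$ are the blocks of a companion matrix $A$ acting on $\bigoplus_i V_i$, and $\Lambda$ is assembled in the same way. A barcode basis is then a factorization $A=B\Lambda B^{-1}$ with $B=B_1\oplus\dots\oplus B_n$.

Given a barcode basis, join each basis vector to its nonzero images under the maps. Each vector has at most one neighbor on its left and one on its right. Every component of this graph is therefore a path, with one vector at each vertex of some interval $[a,b]$, and it spans a copy of $I[a,b]$. Hence
\begin{equation}\label{eq:sum}
\calQ\cong\bigoplus_k I[a_k,b_k],
\end{equation}
with one summand for each path. The intervals $[a_k,b_k]$ are the \emph{bars} of $\Lambda$, and their multiset is its \emph{barcode}.

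\section{Canonical Forms from Flags}\label{sec:main}

We first treat a single edge, and then apply the result along the quiver.

\subsection{Crossing One Edge}

Let $A$ be a linear map between $V$ and $W$, and let $\calF=\{F_0,\dots,F_m\}$ be a flag in $V$. The \emph{transport} of $\calF$ is the chain $G_0\subseteq\dots\subseteq G_m$ in $W$ given by
\[
G_j=A(F_j)\quad\text{if } A\colon V\to W,
\qquad\qquad
G_j=A^{-1}(F_j)\quad\text{if } A\colon W\to V.
\]

\begin{lemma}\label{lem:edge}
Let $C$ be any basis of $W$ that contains a basis of each $G_j$. Then $V$ has a basis $B$ adapted to $\calF$ such that $A$ has a pivot matrix in the bases $B$ and $C$.
\end{lemma}

\begin{proof}
The map $A$ identifies $G_j/G_{j-1}$ with a quotient (if $A\colon V\to W$) or a subspace (if $A\colon W\to V$) of the line $F_j/F_{j-1}$. So either $G_j=G_{j-1}$, or $C$ has exactly one vector $w_j$ in $G_j\setminus G_{j-1}$. We choose $v_j\in F_j\setminus F_{j-1}$ as follows.

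Suppose $A\colon V\to W$. If $w_j$ exists, let $v_j$ be a preimage of $w_j$ in $F_j$; it is not in $F_{j-1}$ because $w_j\notin G_{j-1}$. Otherwise, take any $x\in F_j\setminus F_{j-1}$. Then $Ax=Ay$ for some $y\in F_{j-1}$, and we let $v_j=x-y$. Thus $Av_j$ is $w_j$ or $0$.

Suppose $A\colon W\to V$. If $w_j$ exists, let $v_j=Aw_j$, which lies in $F_j\setminus F_{j-1}$ by the definition of preimage. Otherwise, take any $v_j\in F_j\setminus F_{j-1}$. Since $G_m=W$, the vectors of $C$ other than the $w_j$ lie in $G_0=\ker A$.

In both cases, $B=(v_1,\dots,v_m)$ is the required basis.
\end{proof}

\subsection{Sequential Construction of the Barcode Form}

\begin{proposition}\label{prop:exist}
For every representation $\calQ$ of type A and every flag $\calF$ in $V_1$, there is a barcode basis of $\calQ$ with $B_1$ adapted to $\calF$.
\end{proposition}

\begin{proof}
If $n=1$, take any adapted basis. If $n>1$, extend the transport of $\calF$ across $A_1$ to a flag $\calG$ in $V_2$. By induction, $V_2\leftrightarrow\dots\leftrightarrow V_n$ has a barcode basis $B_2,\dots,B_n$ with $B_2$ adapted to $\calG$. Lemma~\ref{lem:edge} with $C=B_2$ supplies $B_1$.
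\end{proof}

This completes the proof of existence. Unrolling the induction gives Algorithm~\ref{alg:main}.

\begin{algorithm}[htb]
\caption{Barcode basis of a type A quiver representation}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Spaces $V_1,\dots,V_n$ and maps $A_1,\dots,A_{n-1}$.
\STATE \textbf{Result:} Barcode basis $B_1,\dots,B_n$.
\STATE Choose a flag $\calF_1$ in $V_1$.
\FOR{$i=1,\dots,n-1$}
\STATE Extend the transport of $\calF_i$ across $A_i$ to a flag $\calF_{i+1}$.
\ENDFOR
\STATE Choose a basis $B_n$ adapted to $\calF_n$.
\FOR{$i=n-1,\dots,1$}
\STATE Obtain $B_i$, adapted to $\calF_i$, from $B_{i+1}$ by Lemma~\ref{lem:edge}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsubsection{Time Complexity}\label{sec:time}

Suppose the $A_i$ are given as matrices, let $d=\max_i\dim V_i\ge1$, and count field operations at unit cost. We store a chain as an ordered basis of its largest member in which every member is spanned by an initial segment, together with the lengths of these segments.

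To \emph{sift} a list of vectors is to keep those that are not in the span of their predecessors, and to express each discarded vector in terms of the kept vectors before it. This is read off from the reduced row echelon form of the matrix with these columns. It takes $O(d^3)$ time for $O(d)$ vectors of length $O(d)$.

\begin{lemma}\label{lem:cost}
In spaces of dimension $O(d)$, each of the following takes $O(d^3)$ time.
\begin{enumerate}
\item[(a)] Extending a chain to a flag, or computing its image or preimage under a linear map $A$.
\item[(b)] In the setting of Lemma~\ref{lem:edge}, computing from $A$ and $\calF$ alone matrices $X,Y,Z$ such that
\begin{equation}\label{eq:affine}
B=XCY+Z
\end{equation}
satisfies the conclusion of that lemma whenever $C$ is adapted to a flag containing all the $G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u_1,\dots,u_r$ be the stored list and $U_j$ the span of its first $j$ vectors. To extend the chain to a flag, append the standard basis and sift. To find the images of all the $U_j$, sift $Au_1,\dots,Au_r$.

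To find the preimages, sift the columns of $A$ followed by $u_1,\dots,u_r$. The relations for the discarded columns of $A$ give a basis of $\ker A$. The vector $u_j$ is discarded exactly when $u_j\in\img A+U_{j-1}$, that is, when $A^{-1}(U_j)\ne A^{-1}(U_{j-1})$. Its relation then gives a vector $y_j$ with $Ay_j\in u_j+U_{j-1}$. The preimages grow by at most one dimension at each step, so the basis of $\ker A$ followed by the $y_k$ with $k\le j$ is a basis of $A^{-1}(U_j)$.

(b) Let $u_1,\dots,u_m$ store $\calF$, and let $J=\{j: G_j\ne G_{j-1}\}$. For $j\in J$, the vector $w_j$ is column number $\dim G_j$ of $C$. Let $Y$ be the $(\dim W)\times m$ pivot matrix with ones in the positions $(\dim G_j,j)$ for $j\in J$. Column $j$ of $CY$ is $w_j$ if $j\in J$, and zero otherwise. Let column $j$ of $Z$ be zero for $j\in J$.

If $A\colon W\to V$, take $X=A$, and let column $j$ of $Z$ be $u_j$ for $j\notin J$.

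If $A\colon V\to W$, the vectors $Au_j$ with $j\in J$ are those kept in (a). Extend them to a basis of $W$ and invert, to obtain $X\colon W\to V$ with $XAu_j=u_j$ for $j\in J$. Then $X$ sends each vector of $G_j$ to a preimage in $F_j$. For $j\notin J$, the relation for the discarded vector $Au_j$ gives a vector of $\ker A$ in $u_j+F_{j-1}$, which we take as column $j$ of $Z$.

In both cases, the columns of \eqref{eq:affine} are vectors $v_j$ as chosen in the proof of Lemma~\ref{lem:edge}.
\end{proof}

The resulting pivot matrix of $A$ is $Y$ if $A\colon V\to W$, and $Y^T$ if $A\colon W\to V$.

\begin{proposition}\label{prop:seq}
Algorithm~\ref{alg:main} computes a barcode basis and its barcode form in $O(nd^3)$ time.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cost}, each iteration of either loop takes $O(d^3)$ time.
\end{proof}

\subsection{Parallelization through Prefix Computation}\label{sec:parallel}

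Each loop of Algorithm~\ref{alg:main} applies a sequence of functions to an initial value and records all intermediate values. Suppose that composites of consecutive functions have descriptions that can be composed, and evaluated, in $O(d^3)$ time. Place the functions in order at the leaves of a balanced binary tree. Going up the tree, compute the composite at each node. Going down, start with the initial value at the root, and let a node that receives $x$ pass $x$ to its first child and $T(x)$ to its second, where $T$ is the composite at the first child. Every leaf then receives its input and can evaluate its output. This standard procedure \cite{LF,Blelloch} takes $O(d^3\log n)$ parallel time and $O(nd^3)$ total work.

\begin{proposition}\label{prop:par}
For $n\ge2$, a barcode basis and its barcode form can be computed in $O(d^3\log n)$ time on $O(n)$ processors, with $O(nd^3)$ total work.
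\end{proposition}

\begin{proof}
We give suitable descriptions for the two loops.

\emph{Flags.} For a linear relation $R\subseteq V\oplus W$ and a subspace $U\subseteq V$, put
\[
R(U)=\{w:(u,w)\in R\text{ for some }u\in U\},
\]
and apply $R$ to a chain member by member. Let $R_i\subseteq V_i\oplus V_{i+1}$ be the graph of $A_i$, whichever way it points, so that $R_i(\calF)$ is the transport of $\calF$. For every flag $\calF$, this chain runs from $R_i(0)$ to $R_i(V_i)$ in steps of dimension at most one. Independently for each $i$, choose a flag through these two subspaces, and let $\calH_i$ consist of its members that lie in $R_i(0)$ or contain $R_i(V_i)$. Then
\[
\calF\longmapsto R_i(\calF)\cup\calH_i
\]
takes flags to flags, and we use it as step $i$ of the first loop. The function described in this way by $(R,\calH)$, followed by the one described by $(R',\calH')$, is described by
\[
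\bigl(R'R,\ R'(\calH)\cup\calH'\bigr).
\]
The second entry is a chain, since it is a subset of every flag that the composite produces.

Store $R$ as a pair of matrices $P,Q$ whose stacked columns form a basis of $R$; there are at most $2d$ columns. Then $R'R=\{(Px,Q'y):Qx=P'y\}$ is found by computing a kernel and sifting. Since $R(U)=Q(P^{-1}(U))$, Lemma~\ref{lem:cost}(a) lets us apply $R$ to a chain. To merge two chains whose union is a chain, label each stored vector by the dimension of the smallest member of its own chain that contains it, sort by label, and sift. This is correct because a member of dimension $t$ of the union is spanned by the vectors with label at most $t$. Composition and evaluation therefore take $O(d^3)$ time.

\emph{Bases.} Once the flags are known, compute the matrices $X_i,Y_i,Z_i$ of Lemma~\ref{lem:cost}(b) on all edges at once. The $Y_i$ give the barcode form. The second loop is $B_i=X_iB_{i+1}Y_i+Z_i$, and functions of this kind compose in $O(d^3)$ time by
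\[
X(X'CY'+Z')Y+Z=(XX')\,C\,(Y'Y)+(XZ'Y+Z).\qedhere
\]
\end{proof}

The corresponding bounds in \cite[Section 3.4]{CDN} are $O(nd\log d+d^3\log n)$ for the parallel time and $O(nd^3+nd\log d\log n)$ for the total work.

\subsection{Uniqueness of the Barcode Form}\label{sec:unique}

It remains to show that the barcode does not depend on any choices.

\begin{proposition}\label{prop:unique}
Barcode forms of isomorphic representations have the same barcode.
\end{proposition}

\begin{proof}
For $1\le a\le b\le n$, let $S$ be the space of \emph{sections} over $[a,b]$. These are the tuples $(x_a,\dots,x_b)$ with $x_i\in V_i$ such that, for $a\le i<b$, either $A_ix_i=x_{i+1}$ or $x_i=A_ix_{i+1}$, according to the direction of $A_i$. Let $S_a$ and $S_b$ be the subspaces defined by $x_a=0$ and by $x_b=0$, and put
\[
\rho(a,b)=\dim S/(S_a+S_b).
\]
This number is invariant under isomorphism and additive over direct sums. Consider an interval representation. If its interval misses $a$ or $b$, then $S=S_a$ or $S=S_b$, and $\rho(a,b)=0$. Otherwise $S$ is the line of constant tuples, $S_a=S_b=0$, and $\rho(a,b)=1$.

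By \eqref{eq:sum}, in any barcode form, $\rho(a,b)$ is the number of bars containing $[a,b]$. The number of bars equal to $[a,b]$ is therefore the invariant
\[
\rho(a,b)-\rho(a-1,b)-\rho(a,b+1)+\rho(a-1,b+1),
\]
where terms with an argument $0$ or $n+1$ are zero.
\end{proof}

\begin{theorem}\label{thm:main}
Every finite dimensional representation of a quiver of type A, over any field, has a barcode form. If $\calQ$ and $\calQ'$ are representations of the same quiver, with barcode forms $\Lambda$ and $\Lambda'$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $\calQ$ and $\calQ'$ are isomorphic;
\item[(ii)] $\Lambda$ and $\Lambda'$ have the same barcode;
\item[(iii)] $\Lambda$ and $\Lambda'$ agree after reordering the basis at each vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{prop:exist}, and (i) implies (ii) by Proposition~\ref{prop:unique}. Given (ii), match the paths of Section~\ref{sec:typeA} for $\Lambda$ with those for $\Lambda'$, so that matched paths have the same interval. This matches the basis vectors at each vertex and gives (iii). Given (iii), the linear maps taking one reordered barcode basis to the other commute with the maps of the representations, which gives (i).
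\end{proof}

In particular, list the paths in lexicographic order of their intervals, breaking ties arbitrarily, and order each $B_i$ by this list. Then the matrix $\Lambda$ itself, with its block sizes, depends only on the isomorphism class and determines it. The theorem also shows that the indecomposable representations are exactly the $I[a,b]$, since a direct sum of two nonzero representations has at least two bars.

\section{Examples and Applications}\label{sec:examples}

\subsection{Two Projections}

The following example from \cite{CdS} shows what the flags accomplish. Consider
\[
\FF\overset{A_1}{\longleftarrow}\FF^2\overset{A_2}{\longrightarrow}\FF,
\qquad A_1(x,y)=x,\quad A_2(x,y)=y.
\]
The first loop of Algorithm~\ref{alg:main} places the flag $0\subset\langle e_2\rangle\subset\FF^2$ in the middle space, since $\ker A_1=\langle e_2\rangle$. Starting from $B_3=(1)$, the second loop lifts $1$ to $e_2$ and adds the vector $e_1\in\ker A_2$. It then takes $B_1=(A_1e_1)$. The bars are $[1,2]$ and $[2,3]$.

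Without the flag, one might have lifted $1$ to $e_1+e_2$. This vector belongs to no barcode basis, since it would produce a bar $[1,3]$. It does define a section over $[1,3]$, but that section is the sum of one vanishing on the left and one vanishing on the right, in agreement with $\rho(1,3)=0$.

\subsection{Spaces of Arbitrary Dimension}\label{sec:infinite}

Ringel's existence proof \cite{Ringel} allows infinite dimensional spaces. With the axiom of choice, so does ours. Let a flag now be an increasing family $(F_\alpha)_{\alpha\le\lambda}$ indexed by ordinals, running from $0$ to $V$, with $\dim F_{\alpha+1}/F_\alpha=1$ and with $F_\beta=\bigcup_{\alpha<\beta}F_\alpha$ at limit ordinals. Any well-ordered basis gives such a flag, and one vector from each $F_{\alpha+1}\setminus F_\alpha$ again gives a basis containing a basis of every $F_\alpha$.

Images and preimages preserve unions. Hence the transport $(G_\alpha)$, with repetitions removed, extends to a flag by means of well-ordered bases of $G_0$ and $W/G_\lambda$. For the same reason, every vector of $G_\lambda\setminus G_0$ first appears at a successor ordinal. The proofs of Lemma~\ref{lem:edge} and Proposition~\ref{prop:exist} now apply with $(\alpha,\alpha+1)$ in place of $(j-1,j)$.

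\section{Conclusion \& Future Directions}

We have derived the barcode form from one observation: a basis that respects the transport of a complete flag can be continued back across the edge, one vector at a time. The same observation gives the sequential algorithm, and, because its steps compose, a parallel algorithm whose depth is logarithmic in the length of the quiver.

Our bounds count field operations on dense matrices, and we have not implemented the algorithms. Maps induced on homology are often sparse, and composing relations may destroy this sparsity. Whether the improved parallel bound gives a practical gain over the software of \cite{CDN} is a question for experiment.

\end{document}
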